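# Synchronizing Sets of Optimal Size with Constant-Time Access for Every τ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellert and Kociumaka showed that, after $O(n/\log_\sigma n)$-time preprocessing of a text, a $\tau$-synchronizing set of size below $70n/\tau$ can be built in $O(\frac{n\log\tau}{\tau\log n})$ time. Their representation answers rank queries in $O(\log\frac{\log\tau}{\log\log n})$ time. With the same deterministic preprocessing time, we reduce the size to below $3n/\tau$, and the constant 3 is optimal. We also remove the construction step: a single $O(n)$-bit structure answers rank and select in constant time, with $\tau$ given as part of the query.

## 1. Introduction

The text $T\in[0..\sigma)^n$, with $2\le\sigma\le n^{O(1)}$, is given in packed form on a word RAM with $\Theta(\log n)$-bit words. All algorithms are deterministic. We write $\operatorname{per}(X)$ for the smallest period of $X$.

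For $1\le\tau\le n/2$, a set $S\subseteq[0..n-2\tau]$ is **$\tau$-synchronizing** [KK19] if it satisfies two conditions.

- **Consistency.** If $T[i..i+2\tau)=T[j..j+2\tau)$, then $i\in S\iff j\in S$.
- **Density.** For $i\in[0..n-3\tau+1]$, we have $S\cap[i..i+\tau)=\emptyset$ if and only if $\operatorname{per}(T[i..i+3\tau-1))\le\tau/3$.

A *rank* query counts the elements of $S$ below a given position. A *select* query returns the $r$-th smallest element.

### Previous results

Kempa and Kociumaka [KK19] construct a set of size at most $30n/\tau$ in $O(n)$ time, or in $O(n/\tau)$ time when $\tau$ is a small fraction of $\log_\sigma n$. This is the best general size bound we know of, and it is still the bound used in [KK26]. Kociumaka, Radoszewski, Rytter and Waleń [KRRW24] obtain size below $70n/\tau$ in $O(n/\tau)$ time after linear preprocessing. The fastest construction is that of Ellert and Kociumaka [EK26, Theorem 1.2].

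| | [EK26] | This paper |
|---|---|---|
| Preprocessing | $O(n/\log_\sigma n)$ | $O(n/\log_\sigma n)$ |
| Size of the set | $<70n/\tau$ | $<3n/\tau$ |
| Work per $\tau$ before querying | $O(\frac{n\log\tau}{\tau\log n})$ | none |
| Rank | $O(\log\frac{\log\tau}{\log\log n})$ | $O(1)$ |
| Select | $O(1)$ | $O(1)$ |

### New results

**Theorem 1.** There is an absolute constant $\tau_0$ such that the following holds. In $O(n/\log_\sigma n)$ time one can build an $O(n)$-bit structure that represents a $\tau$-synchronizing set $S_\tau$ for every $\tau\le n/2$ and needs no further access to $T$.

- **(a)** For every $\tau$ we have $|S_\tau|<3n/\tau$. For $\tau\ge\tau_0$ we have $|S_\tau|<n/(\lfloor\tau/3\rfloor+1)$.
- **(b)** Rank and select on $S_\tau$ take $O(1)$ time, with $\tau$ given in the query.
- **(c)** Given $\tau$, a stand-alone representation of $S_\tau$ in $O(\frac n\tau\log2\tau)$ bits, with $O(1)$-time rank and select, can be output in $O(\frac{n\log2\tau}{\tau\log n})$ time.

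Moreover, $\operatorname{per}(T[i..i+2\tau))>\tau/3$ for all $i\in S_\tau$, and any $\tau$ consecutive positions contain $O(\log^2n)$ elements of $S_\tau$.

The rank time in [EK26] matches a predecessor lower bound for arbitrary sets. Our sets avoid that bound because they are locally sparse. Both space bounds in Theorem 1 are optimal by [EK26, Lemma 6.1].

The next proposition shows that the constant 3 cannot be lowered. For $\tau\ge\tau_0$, it shows that (a) is worst-case optimal up to an additive constant.

**Proposition 2.** Let $n\ge3\tau-1$ and $p=\lfloor\tau/3\rfloor+1$. For some binary text of length $n$, every $\tau$-synchronizing set has more than $n/p-7$ elements.

*Proof.* Take a prefix of $(0^{p-1}1)^\infty$. By density the set is nonempty. By consistency it contains a whole residue class modulo $p$ within $[0..n-2\tau]$. So its size is at least $\lfloor(n-2\tau+1)/p\rfloor>n/p-7$. ∎

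### Approach and credit

Near long repetitions of small period we select positions by explicit rules. Two of these are the run-boundary rules of [KRRW24]. Elsewhere we select the positions at which a minimizer [SWA03, RHHMY04] changes, a variant of the rule of [KK19]. Lemma 5 is essentially the "major run" lemma of Golan and Shur [GS24]. Choosing the minimizer order greedily by scores follows [KK19]. Tabulating short contexts and peeling off levels in packed form follow [EK26].

The new ingredients are:

- an amortized analysis that gives the constant 3;
- enough slack in that analysis for one sampled minimizer order to serve all $\tau\in[t,1.001t]$;
- a derandomization that also enforces local sparsity;
- directories shared by all these values of $\tau$.

We have not optimized the constants in the running times. When bounding time and space, we assume that $n$ exceeds a suitable constant.

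## 2. Tools

Put $\lambda=\lceil\log_2n\rceil$. A **run** $R=(b,e,p)$ is a fragment $T[b..e)$ with smallest period $p$ and length $L=e-b\ge2p$ that cannot be extended with period $p$. Every fragment $X$ with $\operatorname{per}(X)\le|X|/2$ lies in a run of period $\operatorname{per}(X)$. By the Fine–Wilf periodicity lemma,

$$\text{distinct runs with periods }p,p'\text{ share fewer than }p+p'\text{ positions.}\tag{1}$$

We use the following published results. The first three assume $O(n/\log_\sigma n)$-time preprocessing.

- **(T1)** [EK26, Theorem 1.1] Given $s\le n/2$, a sorted $s$-synchronizing set of size $O(n/s)$ can be listed in $O(n/s)$ time.
- **(T2)** [EK26, Proposition 4.3] Given $\theta\ge2P$, the runs of length at least $\theta$ and period at most $P$ can be listed in order, with their periods, in $O(n/(\theta+1-2P))$ time.
- **(T3)** [KK19, Sections 4 and 5] Longest common extension (LCE) queries take $O(1)$ time. For $u=O(\log_\sigma n)$, the suffixes starting in a $u$-synchronizing set of size $O(n/u)$ can be sorted in $O(n/u)$ time.
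- **(T4)** [PT14] A set of $\lambda^{O(1)}$ word-sized integers can be preprocessed in linear time and space for $O(1)$-time rank.

The next lemma is a routine extension of [KK19, Section 4].

**Lemma 3.** Any $m$ suffixes of $T$ can be sorted in $O(m+n/\log_\sigma n)$ time.

*Proof.* Let $u=\max(1,\lfloor\frac1{12}\log_\sigma n\rfloor)$. Take a $u$-synchronizing set from (T1), add the position $n-2u+1$, and sort the corresponding suffixes using (T3). For each given position $x\le n-3u+1$, find its successor $x'\ge x$ in this set by radix sorting and merging.

Order the given positions first by $X=T[x..\min(n,x+3u-1))$. Ties require $|X|=3u-1$ and are resolved as follows.

- If $\operatorname{per}(X)>u/3$, then $x'-x<u$ and $X$ determines $x'-x$. Compare the ranks of the suffixes at $x'$.
- Otherwise, read $p=\operatorname{per}(X)$ from a table. By density, this period extends exactly to $T[x..e)$, where $e=x'+2u-1$. Positions with $e=n$ or $T[e]<T[e-p]$ come first, by increasing $e-x$. The others follow, by decreasing $e-x$. Remaining ties are decided by the rank of the suffix at $x'$.

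All keys have $O(\lambda)$ bits, so radix sort applies. ∎

**Lemma 4.** Let a sorted set $X\subseteq[0..N]$ have $\lambda^{O(1)}$ elements in every interval of length $\Delta$. Then $O(1)$-time rank on $X$ is available after $O(1+|X|+N/\Delta)$ time and words of space.

*Proof.* Cut the universe into intervals of length $\Delta$. For each one, store a prefix count and the structure (T4). ∎

## 3. The sets

### 3.1 Levels

Fix a sufficiently small constant $\delta>0$. Let $\tau_0\ge\max(200000,\delta^{-2})$ be a multiple of 200. A **level** has integer parameters $t,P,g$ and serves some values of $\tau$. We only use levels with $t\le n/2$.

- **Exact levels.** Each $\tau<\tau_0$ is served by the level $t=\tau$, $P=\lfloor\tau/3\rfloor$, $g=0$.
- **Shared levels.** Let $t_0=\tau_0$ and $t_{j+1}=t_j+200\lfloor t_j/200000\rfloor$. The values $\tau\in[t_j..t_{j+1})$ are served by *two* levels, with $t=t_j$, $P=0.335t$ and $g\in\{0.01t,\,0.02t\}$.

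Since $1.0005\le t_{j+1}/t_j\le1.001$, there are $O(\lambda)$ levels. Always $t\le\tau\le1.001t$ and $P\ge\lfloor\tau/3\rfloor$.

Each level defines a $\tau$-synchronizing set for every $\tau$ it serves. When two levels serve $\tau$, we let $S_\tau$ be the smaller set, breaking ties by $g$.

Fix a level and a value $\tau$ that it serves. Put
$$\theta=t+P-g,\qquad \ell=2t-g,\qquad U_x=T[x..x+t),\qquad I=(-t..n-t).$$
Thus $|I|=n-1$. If $P\ge1$, then
$$2P<\theta,\qquad \tau<\theta\le2t-2,\qquad 2\theta<3t.\tag{2}$$
If $P=0$, there are no special runs as defined below, and (2) is not needed.

### 3.2 Cores and zones

For a run $R$ and an integer $i$, let $o_R(i)=|[b..e)\cap[i..i+2t)|$. By (1), distinct runs satisfy
$$o_R(i)+o_{R'}(i)<2t+p+p'.\tag{3}$$

The **core** of $R$ is $\{i:o_R(i)\ge t+p\}$. Cores are subintervals of $I$, and they are disjoint by (3). Define
$$d(i)=\begin{cases}2t+p-o_R(i)&\text{if } i\text{ is in the core of }R,\\ t+1&\text{if } i\text{ is in no core.}\end{cases}$$

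For $i\in[0..n-2t]$, call $x\in[i..i+t]$ **repeated for $i$** if $U_x=U_{x'}$ for some $x'\in[i..x)$.

**Lemma 5.** The positions repeated for $i$ form an interval of $t+1-d(i)$ elements. If $i$ is in the core of $R$ and $i+2t\le e$, then $i+t$ is repeated for $i$.

*Proof.* Suppose $U_x=U_{x'}$ with $i\le x'<x\le i+t$. Then $T[x'..x+t)$ has period $x-x'\le t$, so it lies in a run $R$ with $p\le x-x'$. Hence $i$ is in the core of $R$, which determines $R$, and
$$x\in[\max(b,i)+p\,..\,\min(e,i+2t)-t].$$
Conversely, every $x$ in this interval satisfies $U_x=U_{x-p}$. The interval has $o_R(i)-t-p+1$ elements. ∎

A run is **special** if $p\le P$ and $L\ge\theta$. Its **zone** is
$$Z_R=\{i:o_R(i)\ge\theta\}=[a..z]\subseteq I,\qquad a=b+\theta-2t,\quad z=e-\theta.$$
Thus $|Z_R|=L+2t-2\theta+1$.

By (1), no special run contains another, so zones are ordered in the same way by both endpoints. Also by (1), special runs start more than $\theta-2P=\Omega(t)$ apart. Consecutive zones share at most $(2P-1)+2t-2\theta+1=2g$ positions.

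A position of $I$ that is in no zone is **free**. Let $F$ be the number of free positions and $K$ the number of special runs.

### 3.3 Candidates

At an exact level, every $x\in[0..n-t]$ is a **candidate**, with weight $w(x)=1$.

At a shared level, let $s=\lfloor\delta^2t\rfloor$ and let $B$ be any $s$-synchronizing set of $T$. Put
$$C=\{x\ge0:\ x+js\in B\text{ for some integer }0\le j\le\lfloor t/s\rfloor-3\}.$$
The **candidates** are the elements $x\le n-t$ of $C$. The weight $w(x)$ is the distance from $x$ to the next element of $C$, capped at $s$. It is $s$ if there is no next element.

Membership of $x$ in $C$ depends only on $T[x..x+t-s)$. Hence $U_x$ determines both whether $x$ is a candidate and its weight.

A candidate $x$ **covers** the interval $[x..x+w(x))$. These intervals are disjoint.

**Lemma 6.** At a shared level:

1. every candidate $x$ has $\operatorname{per}(U_x)>s/3$;
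2. if $y\in[s..n-t]$ is not covered, then $\operatorname{per}(T[y..y+t-2s))\le s/3$;
3. for every free $i\in[0..n-2t]$, the interval $[i..i+t]$ contains a candidate.

*Proof.* For part 1, a period of at most $s/3$ would give $B\cap[x..x+t-2s]=\emptyset$ by density.

In part 2, there is no candidate in $(y-s..y]$. So $B$ misses $(y-s..y+Js]$, where $J=\lfloor t/s\rfloor-3$. By density, every fragment of length $3s-1$ in $T[y-s+1..y+(J+2)s)$ has period at most $s/3$. By (1), all these fragments lie in one run.

If part 3 failed, part 2 and (1) would place $T[i+s..i+2t-2s)$ in a run of period at most $s/3$. Then $i$ would be in the zone of that run. ∎

### 3.4 Marking rules

The distinct strings $U_x$ of candidates $x$ are called **classes**. Fix a total order on the classes. Section 4 chooses this order independently of $\tau$.

Consider a special run with $p>t/3$ and $L\ge\ell$. Such runs exist only at shared levels. For $x\in[b..e-t]$, the string $U_x$ depends only on $x\bmod p$, and different residues give different strings. Some residue consists of candidates, by (1) and Lemma 6(2) with $y=b+s$.

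Call $x\in[b..e-\ell]$ **canonical** if it is the candidate in $[x..x+p)$ with the earliest class. The canonical positions form one residue class modulo $p$ within $[b..e-\ell]$.

Free positions are marked by one rule.

- **(H)** For a free $i\in[0..n-2t]$, take the earliest class occurring in $[i..i+t]$ and its leftmost occurrence $x$ there. Mark $i$ if $x\in\{i,i+t\}$.

Each special run, with zone $[a..z]$, contributes the following marks. All of them lie in its zone.

- **(M1)** Mark $a$.
- **(M2)** Mark $z$, unless $z$ lies in another zone.
- **(M3)** If $|Z_R|>t$, or equivalently $L\ge2\theta-t$, mark $b-1$.
- **(M4)** If $p\le\tau/3$ and $L\ge2\tau-1$, mark $e-2\tau+1$.
- **(M5)** If $p>\tau/3$ and $L\ge\ell$, mark the canonical positions.

Let $S$ be the set of marked positions in $[0..n-2\tau]$.

**Lemma 7.** For every order on the classes, $S$ is $\tau$-synchronizing. Every $i\in S$ has $\operatorname{per}(T[i..i+2\tau))>\tau/3$.

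*Proof.* **Consistency.** Let $X=T[i..i+2\tau)$, and let $Y$ be its prefix of length $2t$. The zones containing $i$ correspond to the runs of the string $Y$ with period at most $P$ and length at least $\theta$. So $Y$ determines whether $i$ is free and whether (H) marks it. The other rules mark $i$ exactly in these cases:

- (M1): such a run occupies exactly the last $\theta$ positions of $Y$.
- (M2): there is only one such run, and it occupies exactly the first $\theta$ positions of $Y$.
- (M3): such a run starts at offset 1 of $Y$ and has length at least $2\theta-t$. This is visible in $Y$ because $2\theta-t\le2t-1$.
- (M4): a run of $X$ with period at most $\tau/3$ occupies exactly its first $2\tau-1$ positions.
- (M5): $p=\operatorname{per}(X[0..\ell))$ lies in $(\tau/3,P]$, and $i$ is the candidate with the earliest class in $[i..i+p)$.

Each condition depends only on $X$.

**Periodic contexts.** Suppose $\operatorname{per}(X)\le\tau/3$. Then $i\in[b..e-2\tau]$ for a special run with $p\le\tau/3$. By (3), $i$ lies in no other zone. The marks $a$ and $b-1$ are smaller than $i$, and the marks $e-2\tau+1$ and $z$ are larger. So $i\notin S$. This proves the last claim and the "if" direction of density.

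**The "only if" direction.** Let $J=[i..i+\tau)\subseteq[0..n-2\tau]$ contain no mark.

Suppose all of $J$ is free. Take the earliest class occurring in $[i..i+2t)$ and its leftmost occurrence $x$ there. Rule (H) marks $x$ if $x<i+t$, and marks $x-t$ otherwise. In either case the mark lies in $J$, a contradiction.

So let $[a..z]$ be the last zone meeting $J$. Since $a$ is marked, $a<i$. If $z\in J$, then $z$ is marked or lies in a later zone, and both are impossible. Hence $J\subseteq(a..z)$, and (M3) applies. Since $(b-1)-a=2t-\theta-1<\tau$, we get $J\subseteq[b..z)$. In particular, $i\le e-\theta-\tau$.

If $p>\tau/3$, then $i+p\le e-\theta-t+P=e-\ell$. So $[i..i+p)\subseteq J$ contains a position marked by (M5), a contradiction.

Hence $p\le\tau/3$. Since $b\le i\le e-2\tau$, rule (M4) marks $e-2\tau+1>i$. Thus $J\subseteq[b..e-2\tau]$, and $T[i..i+3\tau-1)$ lies in the run. ∎

## 4. The size bound

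Define the target rate $\gamma$ and a constant $\kappa$ as follows.

- At exact levels, $\gamma=3/\tau$ and $\kappa=3$.
- At shared levels, $\gamma=1/(\lfloor\tau/3\rfloor+1)$ and $\kappa=2.99$. Here $2.996/t\le\gamma<3/\tau$.

### 4.1 Marks in zones

Let $\mu(R)$ be the number of marks contributed by $R$, counting $z$ even if (M2) omits it. Put $\operatorname{slack}(R)=\gamma|Z_R|-\mu(R)$.

**Lemma 8.** Rules (M1)–(M5) mark at most $\gamma(n-1-F)-\sum_R\operatorname{slack}(R)$ positions. At an exact level, every slack is nonnegative. If the two shared levels serving $\tau$ have $K$ and $K'$ special runs, then their slacks together sum to at least $0.005(K+K')$.

*Proof.* Suppose $v$ pairs of consecutive zones intersect. Then (M2) omits $v$ marks, and $\sum_R|Z_R|\le n-1-F+2gv$. Since $2g\gamma<1$, the first claim follows.

We bound the slack of a run in three cases.

1. *$|Z_R|\le t$.* Then $L<2\theta-t$, so (M3)–(M5) do not apply. Thus $\mu(R)=2$ and $|Z_R|>t-P+g$. The slack is at least $0$ at exact levels and at least $2.996\cdot0.675-2>0.014$ at shared levels.

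2. *(M4) or (M5) applies.* Put $L_0=2t-1-g\le L$. In (M5) we have $1/p\le\gamma$, so in both cases $\mu(R)\le4+\gamma(L-L_0)$. Also $|Z_R|=(L-L_0)+2(t-P)+g$. The slack is at least $0$ at exact levels and at least $2.996\cdot1.34-4>0.014$ at shared levels.

3. *Otherwise,* $\mu(R)\le3$ and $|Z_R|>t$. The slack is at least $0$ at exact levels. At shared levels it is at least $-0.004$, and it exceeds $0.014$ if $|Z_R|\ge1.01t$.

So at a shared level the slack exceeds $0.014$ unless $t<|Z_R|<1.01t$. In that exceptional case $L\ge1.63t$, so $R$ is special at both levels. Its two zone lengths differ by $0.02t$, so it is not exceptional at the other level. Its two slacks therefore sum to at least $0.01$. ∎

### 4.2 A budget for free positions

For a run, put $D=2t+p-\min(L,2t)\ge p$. Call the run **heavy** if $p>P$ and $D<0.8t$. In that case $D$ is the minimum of $d$ on its core.

Let $\nu(i)=1$ if $i$ is in the core of a heavy run and $i+2t\le e$. Let $\nu(i)=2$ otherwise. Put
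$$q(i)=\nu(i)/d(i).$$
By Lemma 5, at an exact level $q(i)$ bounds the probability that (H) marks $i$ under a uniformly random order.

**Lemma 9.** Every free $i$ has $d(i)\ge t/3$, and $\sum_{i\text{ free}}q(i)\le\kappa F/t$.

*Proof.* Let $i$ be free and outside all heavy cores. If $i$ is in the core of a run with $p\le P$, then $o_R(i)<\theta$, so $d(i)>t-P+g$. Otherwise $d(i)\ge0.8t$. In both cases $q(i)\le2/d(i)\le\kappa/t$.

Now fix a heavy run. On its core, $d\ge D\ge p>t/3$. From left to right, the core consists of four parts:

1. positions with $d=t,t-1,\dots,D+1$ and $\nu=1$;
2. $1+\max(0,L-2t)$ positions with $d=D$ and $\nu=1$;
3. $\max(0,2t-L)=D-p$ positions with $d=D$ and $\nu=2$;
4. positions with $d=D+1,\dots,t$ and $\nu=2$.

In part 2 we have $q\le1/p\le\kappa/t$. The other three parts have $N=2t-D-p\ge0.4t$ positions in total. Their sum of $q$ is at most $3\ln(t/D)+2(D-p)/D$.

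We claim that this is at most $2.5N/t$. With $u=D/t$ and $v=p/t$, we must show
$$f(u,v):=3\ln\frac1u+\frac{2(u-v)}u-2.5(2-u-v)\le0\qquad\text{for }\tfrac13\le v\le u\le0.8.$$
We have $\partial_vf=2.5-2/u\le0$. Also $\frac{d}{du}f(u,\frac13)=(15u^2-18u+4)/(6u^2)$, which is negative on $[\frac13,0.8]$. Hence
$$f(u,v)\le f(\tfrac13,\tfrac13)=3\ln3-\tfrac{10}3<0.$$

It follows that
$$\sum_{i\in\text{core}}q(i)\le\frac{\kappa|\text{core}|}t-(\kappa-2.5)\frac Nt\le\frac{\kappa|\text{core}|}t-0.19.$$

If a position of this core lies in a zone, then (3) gives $o_R(i)<t+p+g$, that is, $d(i)>t-g$. Since $D<t-g$, there are at most $2g$ such positions. As $2g\kappa/t<0.19$, the sum of $q$ over the free positions of the core is at most $\kappa/t$ times their number. Cores are disjoint, so the lemma follows. ∎

### 4.3 Blocks

Let $h=1$ at exact levels. At shared levels, let $h$ be the power of two in $(\delta t/2,\delta t]$. Cut $[0..n-2t]$ at the multiples of $h$. The pieces that contain a free position are the **blocks**.

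A class $U$ **kills** a block $\beta=[i_0..i_1]$ if it occurs at a position in $[i_1..i_0+t]$. It then occurs in $[i..i+t]$ for every $i\in\beta$. Define
$$m(U,\beta)=|\{i\in\beta:U_i=U\}|+|\{i\in\beta:U_{i+t}=U,\ i+t\text{ not repeated for }i\}|,$$
$$W_\beta=\sum_{U\text{ kills }\beta}w(U),\qquad \rho_\beta=\frac1{W_\beta}\sum_Uw(U)\,m(U,\beta).$$
We have $m(U,\beta)\le2$ at exact levels. By Lemma 6(1), $m(U,\beta)=O(h/s)=O(1/\delta)$ at shared levels.

Given an order, the **load** of $\beta$ is the sum of $m(U,\beta)$ over all classes up to and including the first one that kills $\beta$. If (H) marks $i\in\beta$, then the class responsible is not preceded by any killer of $\beta$. So the load bounds the number of (H)-marks in $\beta$.

In the next lemma, the hidden constants do not depend on $\delta$.

**Lemma 10.** Every $W_\beta$ is positive and every $\rho_\beta$ is $O(1)$. At exact levels, $\sum_\beta\rho_\beta\le3F/t$. At shared levels,
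$$\sum_\beta\rho_\beta\le(1+O(\delta))\,\kappa F/t+O(\delta)(K+1).$$

*Proof.* At an exact level, Lemma 5 gives $W_{\{i\}}=d(i)$ and $\rho_{\{i\}}\le q(i)$. Now apply Lemma 9.

At a shared level, fix a free $i\in\beta$. Let $Q$ be the interval of positions repeated for $i$, and let $Y=[i_1+s..i_0+t]$.

We first show that only $O(s)$ uncovered positions of $Y$ lie outside $Q$. Split $Y$ into two intervals of diameter at most $t/2$. In either one, let $y_1\le y_2$ be the extreme uncovered positions, if there are any. By Lemma 6(2) and (1), the fragment $T[y_1..y_2+t-2s)$ has period at most $s/3$. So $[y_1+s..y_2-2s]\subseteq Q$, as required.

Next, at most $s$ positions outside $Q$ are covered by candidates in $Q$. Hence at least $|Y|-|Q|-O(s)$ positions of $Y$ are covered by candidates that are not repeated for $i$. These candidates have distinct classes, and they all kill $\beta$. By Lemmas 5 and 9,
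$$W_\beta\ge d(i)-O(h)\ge(1-O(\delta))\,d(i).$$

Now consider the numerator of $\rho_\beta$. The candidates in any interval $J$ have total weight at most $|J|+s$. Heavy cores are disjoint and have length at least $0.4t$, so the positions $j\in\beta$ with $\nu(j)=2$ form $O(1)$ intervals. If $\nu(j)=1$, then $j+t$ is repeated for $j$. Therefore
$$\sum_Uw(U)\,m(U,\beta)\le\sum_{j\in\beta}\nu(j)+O(s).$$

Thus $\rho_\beta=O(\delta)$ for every block. Since $s=O(\delta h)$, a block consisting of $h$ free positions has $\rho_\beta\le(1+O(\delta))\sum_{j\in\beta}q(j)$. There are at most $2K+1$ other blocks. Lemma 9 completes the proof. ∎

### 4.4 Choosing the order

Call a class $U$ and a block $\beta$ **incident** if $U$ kills $\beta$ or $m(U,\beta)>0$. Let $E$ be the number of classes plus the number of incident pairs.

At exact levels, the numbers $\rho_\beta$ have a constant common denominator. At shared levels, we round them up to multiples of $n^{-2}$, which adds at most $1/n$ to their sum.

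**Lemma 11.** Given the incident pairs with their data, one can find:

1. in $O(E)$ time, an order with total load at most $\sum\rho_\beta$;
2. in $O(E\lambda)$ time, an order with total load at most $\sum\rho_\beta+1/n$ in which every load is $O(\lambda)$.

*Proof.* Choose a constant integer $A$ that bounds every $m(U,\beta)$ and every $2\rho_\beta$.

For part 1, put $\psi\equiv0$. For part 2, put $\psi(k)=\varphi(k)/(An^2)$, where $\varphi(0)=A$ and $\varphi(k+1)=\varphi(k)+\lfloor\varphi(k)/A\rfloor$. Each step multiplies $\varphi$ by a factor between $1+\frac1{2A}$ and $1+\frac1A$. In both parts,
$$\psi(k+m)-\psi(k)\le2m\psi(k)/A\qquad\text{for }0\le m\le A.$$

We build the order one class at a time. A block is *alive* until one of its killers has been chosen. Let $k_\beta$ be its load so far, and define
$$\Phi=\sum_\beta k_\beta+\sum_{\beta\text{ alive}}\bigl(\rho_\beta+\psi(k_\beta)\bigr).$$
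Choosing $U$ changes the contribution of an alive block $\beta$ by at most
$$m(U,\beta)\bigl(1+2\psi(k_\beta)/A\bigr)-[U\text{ kills }\beta]\,\bigl(\rho_\beta+\psi(k_\beta)\bigr).$$
Multiply by $w(U)$ and sum over the unchosen classes. These include every killer of $\beta$, so the sum is at most
$$\rho_\beta W_\beta\bigl(1+2\psi(k_\beta)/A\bigr)-W_\beta\bigl(\rho_\beta+\psi(k_\beta)\bigr)\le0.$$
Hence some unchosen class does not increase $\Phi$, and we choose any such class.

At the end no block is alive, and $\Phi$ is the total load. This proves both bounds on the total. In part 2, an alive block has $\psi(k_\beta)\le\Phi=O(n)$, so $k_\beta=O(\lambda)$. Its killer adds at most $A$ to the load.

For the running time, maintain for each unchosen class the exact change of $\Phi$ that it would cause. Keep the classes with a nonpositive change in a linked list. After scaling, all values are $O(\lambda)$-bit integers.

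In part 1, a block updates its incident classes only when it is killed. In part 2, it also updates them whenever its load grows, which happens $O(\lambda)$ times. ∎

We use part 1 when $t\le\lambda^2$ or the level is exact, and part 2 otherwise. In both cases, any $t$ consecutive positions contain $O(\lambda^2)$ marks made by (H).

### 4.5 Proof of Theorem 1(a)

At an exact level, Lemmas 8, 10 and 11 give
$$|S|\le\frac3\tau(n-1-F)+\frac3\tau F<\frac{3n}\tau.$$

At a shared level, the additive error $2/n$ is at most $\delta$, and $\gamma\ge2.996/t$. For small enough $\delta$, the same lemmas give
$$|S|\le\gamma(n-1)-\sum_R\operatorname{slack}(R)-0.005\,F/t+0.001(K+1).$$
Add this bound over the two levels serving $\tau$ and apply Lemma 8. The two sizes sum to at most
$$2\gamma(n-1)-\sum_{\text{both levels}}\bigl(0.004(F/t+K)-0.001\bigr).$$
At each level $F/t+K\ge1$, because $K=0$ implies $F=n-1\ge t$. So the smaller set has fewer than $\gamma n$ elements. ∎

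## 5. Computing all levels

### 5.1 Anchors and records

Only (M4) and (M5) depend on $\tau$. We use this to describe all sets of a level by one list.

Let $\hat t$ be the power of two in $[t,2t)$. The **anchors** of a level are the following positions of $[0..n-2t]$:

- the positions marked by (H) or (M1)–(M3);
- the canonical positions;
- the positions $e-2t+1$ of special runs with $L\ge2t-1$;
- the multiples of $\hat t$.

By Section 4 and the spacing of special runs, there are $M=O(n/t)$ anchors. Any $t$ consecutive positions contain $O(\lambda^2)$ of them.

Each anchor $y$ has a fixed-width **record** of $O(\log2t)$ bits. The record stores $y\bmod\hat t$ and which of the four kinds apply. For the second and third kinds, it also stores the period $p$. For the third kind, it stores $\min(L,3t-1)$ as well. Once $B$ and the order are fixed, the record depends only on $y\bmod\hat t$ and on $T[y-t..y+2t)$, clipped to the text.

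Given $\tau$, the record tells us in constant time whether $y$ is **active**, meaning that it yields a mark:

- An anchor of the third kind with $3p\le\tau$ and $L\ge2\tau-1$ yields the mark $y-2(\tau-t)$.
- Otherwise, $y$ yields the mark $y$ if it is of the first kind, or if it is canonical with $3p>\tau$.

For an active anchor, consider the interval from its mark to the anchor. *These intervals are pairwise disjoint.* Indeed, an interval with more than one element has the form $[e-2\tau+1..e-2t+1]$ for a run with $p\le\tau/3$. On it we have $o_R\ge2t-1$, so by (3) it meets no other zone. It also lies in $[b..z)$, so it contains no other mark of its own run.

Consequently, the active anchors yield their marks in increasing order. These marks are the elements of $S$, possibly followed by positions above $n-2\tau$. This also proves the local sparsity claimed in Theorem 1.

### 5.2 Building the lists

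**Lemma 12.** The packed record lists of all levels occupy $O(n)$ bits and can be built in $O(n/\log_\sigma n)$ time.

*Proof.* The total size is $\sum_{\text{levels}}O(\frac nt\log2t)=O(n)$, because the scales grow geometrically beyond the constant $\tau_0$.

Let $\Lambda$ be the largest power of two with $3\Lambda\lceil\log_2\sigma\rceil\le\lambda/4$, or $0$ if there is none. A level is *small* if $4t\le\Lambda$, and *large* otherwise. Large levels satisfy $\sum n/t=O(n/\log_\sigma n)$.

**Large levels.** Obtain the special runs from (T2) and, at shared levels, the set $B$ from (T1). Merging a constant number of shifts of $B$ gives the $O(n/t)$ candidates and their weights. An exact level also has $O(n/t)$ candidates, since $t<\tau_0$.

Sort the suffixes at the candidates of all large levels with one call to Lemma 3. Distribute them stably among the levels. LCE queries between neighbours then identify the classes.

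Each candidate contributes to $O(t/h)=O(1)$ incident pairs. Scanning the occurrences of each class from left to right therefore builds the input to Lemma 11 in $O(n/t)$ time.

Given the order, sliding-window minima over the candidates find the (H)-marks. Scanning one period of each relevant run finds its canonical positions.

A level thus costs $O(n/t)$ time, or $O(n\lambda/t)$ time if $t>\lambda^2$. The latter terms sum to $O(n/\lambda)$.

**Small levels.** Cut $T$ into chunks of length $\Lambda$. The *context* of a chunk extends it by $\Lambda$ symbols on each side. Two chunks have the same *type* if their contexts are equal. Each of the $O(1)$ chunks whose context is clipped by an end of $T$ has its own type. There are $O(n^{1/4})$ types, and one scan counts their occurrences in $O(n/\Lambda)$ time.

Concatenate one context of each type and pad the result to a string $T'$ of length $\lceil\sqrt n\rceil$. At a shared level, compute an $s$-synchronizing set of $T'$ by (T1). Define $x\in B$ if $T[x..x+2s)$ occurs at a synchronizing position of $T'$.

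Every substring of $T$ of length $3s-1$ occurs in $T'$. Hence $B$ is an $s$-synchronizing set of $T$. We do not list $B$, and Sections 3 and 4 need no bound on its size.

Both $h$ and $\hat t$ divide $\Lambda$. So the type of a chunk determines its blocks and their incidence data. Corresponding blocks in chunks of the same type are always in the same state during Lemma 11(1). We therefore run that algorithm on one copy of each block, multiplying its contribution to $\Phi$ by the number of copies. We then compute the records of each type directly. All of this takes $\sqrt n\,\lambda^{O(1)}$ time.

It remains to assemble the lists without scanning $T$ once per level. Number the small levels by increasing $t$. Prefix each record with a self-delimiting code of its level number, which takes $O(\log2t)$ bits. For each type, concatenate its tagged records over all small levels. One scan of the chunks, copying whole words, now produces a single $O(n)$-bit stream of all these records.

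Peel off the levels in order. Each pass splits the stream stably into the records of the current level and the rest. A record has $O(\log\lambda)$ bits, so a table indexed by $\lfloor\lambda/4\rfloor$ bits consumes $\Omega(\lambda)$ bits per step. When the pass for scale $t$ begins, the stream has $O(\frac nt\log2t)$ bits. So all passes together take $O(n/\lambda)$ time. ∎

## 6. Queries

### 6.1 Reduction to active records

Fix a level and cut its list into **groups** of $k=\Theta(\lambda/\log2t)$ records. Let $\alpha>0$ be a small constant.

- If $t\le n^\alpha$, choose $k$ so that a group fits in $\lambda/4$ bits.
- If $t>n^\alpha$, take $k=1$.

Consecutive anchors differ by at most $\hat t$, so their records determine their difference. Within a group, we can therefore do the following in constant time:

- find the offset of a given anchor from the first one;
- count the anchors below a given offset;
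- given $\tau$, rank and select among the active records.

For $t>n^\alpha$ this is trivial. For $t\le n^\alpha$, use tables indexed by the group's content, by $\tau$, and by an integer of size $O(kt)$. These tables take $O(\sqrt n)$ time and space.

Store the first anchor of every group, and apply Lemma 4 to these anchors with $\Delta=kt$. Local sparsity makes the lemma applicable. We can now find the $j$-th anchor, and count the anchors below a position, in constant time. Apart from the tables, the cost is
$$O\!\left(1+\frac n{kt}\right)=O\!\left(\frac{n\log2t}{t\lambda}\right)\tag{4}$$
in time and words. Over all levels, including the tables, it is $O(n/\lambda)$.

It now suffices to support rank and select *among the active records of the whole list*.

To select the $r$-th mark, select the $r$-th active record and decode it. To count the marks below $i$, first count the active anchors below $i$, obtaining $r$. Then add one if the $(r+1)$-th mark exists and is below $i$. No later mark is below $i$, by the disjointness shown in Section 5.1. Clipping $i$ to at most $n-2\tau+1$ gives rank in $S$, and in particular gives $|S|$.

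We need one more device. Suppose the list is cut into pieces of $G\le\lambda^{O(1)}$ records. A **$\tau$-directory** stores the number of active records before each piece. It also stores the structure of Lemma 4, with $\Delta=G$, on the distinct counts, together with the last piece attaining each count.

A directory finds the piece containing the $r$-th active record in constant time. Given the number of active records in each piece, it takes $O(1+M/G)$ time and words to build.

### 6.2 Proof of Theorem 1(b)

We cut each list into **superblocks** of $G$ records, where $\lambda^2\le G\le\lambda^{O(1)}$. The last superblock is padded with inactive records. We first support rank and select inside a superblock for every $\tau$.

**Case $t>\lambda^4$.** Take $G=\lambda^2$. The activity of a record changes $O(1)$ times as $\tau$ varies. So a superblock has $O(G)$ breakpoints in $\tau$, which we store using (T4). For each range between breakpoints, we store all rank and select answers.

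This costs $O(G^2)$ time and words per superblock, hence $O(\lambda^4+n\lambda^2/t)$ per level. The sum over these levels is $O(n/\lambda)$.

**Case $t\le\lambda^4$.** Put $f=\lceil\sqrt\lambda\rceil$ and $G=kf^4$. Build a complete $f$-ary tree of depth four over the groups of each superblock. Every count in the tree fits in $u=O(\log\lambda)$ bits.

For each node $v$, form a packed vector $V_v$ with one field of $fu=o(\lambda)$ bits for each $\tau$ served by the level. That field holds the number of records below $v$ that are active for $\tau$. A level serves at most $t$ values, so a vector takes $O(1+tfu/\lambda)$ words.

The vector of a leaf comes from a table indexed by the content of its group. An internal node with children $v_0,\dots,v_{f-1}$ computes, word by word,
$$V_v=\sum_jV_{v_j},\qquad A_v=\sum_j2^{ju}V_{v_j}.$$
The field of $A_v$ for $\tau$ lists the counts of all children of $v$. A universal table answers prefix-sum and search queries on such a field in constant time. So rank and select take four steps in the tree and one query inside a group.

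The time and space for the level are
$$O\!\left(\Bigl(\frac Mk+f^4\Bigr)\Bigl(1+\frac{tfu}\lambda\Bigr)\right)
=O\!\left(\frac{n\log2t}{t\lambda}+\frac{n\log^2\lambda}{\lambda^{3/2}}\right).$$
There are $O(\log\lambda)$ such levels, so the total is again $O(n/\lambda)$.

**Across superblocks.** If a level has more than one superblock, build a $\tau$-directory over its superblocks for *every* $\tau$ it serves. The structures above supply the counts. This costs $O(tM/G)=O(n/\lambda^2)$ per level, and $O(n/\lambda)$ in total.

The whole structure has $O(n/\lambda)$ words, that is, $O(n)$ bits. Together with Lemma 12, it is built in $O(n/\log_\sigma n)$ time.

A query finds the levels serving $\tau$ using (T4). If there are two, it compares the sizes of their sets. It then answers within the chosen level. Every step takes constant time. ∎

### 6.3 Proof of Theorem 1(c)

Given $\tau$, determine the level defining $S_\tau$ as above. Copy its record list and its structures from Section 6.1. Then build one $\tau$-directory whose pieces are the groups. The result supports rank and select in constant time on its own.

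By (4), this takes $O(\frac{n\log2\tau}{\tau\log n})$ time and words. The tables are needed only when $t\le n^\alpha$, and then their $O(\sqrt n)$ words also fit within this bound. This completes the proof of Theorem 1. ∎
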